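\documentclass[a4paper,11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}[definition]{Assumption}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newcommand{\CX}{\mathcal X}\newcommand{\CU}{\mathcal U}
\newcommand{\CC}{\mathcal C}\newcommand{\CD}{\mathcal D}
\newcommand{\CB}{\mathcal B}\newcommand{\CR}{\mathcal R}
\newcommand{\R}{\mathbb R}\newcommand{\Pb}{\mathbb P}
\newcommand{\E}{\mathbb E}\newcommand{\Q}{\mathbb Q}
\newcommand{\B}{\mathbb B}\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Fit}{Fit}
\setlist[enumerate]{label=(\alph*),noitemsep}

\title{Spatially structured substitution sequences: exact range of mutation rates, local competition and coexistence}
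\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a population of order $K$ individuals which diffuse in a bounded domain, compete, and mutate with a probability of order $q_K$. Leman proved its convergence to a spatial trait substitution sequence when $1/(Kq_K)$ is much larger than $\log K$ and subexponential in $K$. We give a necessary and sufficient condition on $q_K$ for this convergence, and we show that rarer mutations lead to a killed substitution sequence. To locate the threshold, we identify the exponential rate and the limit law of the extinction time. We then allow local competition and coexistence of traits. Under an assumption on the deterministic dynamics alone, the population converges to a jump process on attractors, which need not be equilibria. An example shows that, without such an assumption, there may be no limit.
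\end{abstract}

\section{Introduction}

The place where an individual lives affects its reproduction and determines its competitors, so the spatial distribution of a population and its phenotypes evolve together \cite{DD}. For large populations with rare mutations, phenotypic evolution is described by the Trait Substitution Sequence (TSS) of \cite{Metz}, which Champagnat \cite{C} derived from an individual-based model. The derivation has been extended to coexisting traits \cite{CM11}, to age structure \cite{MT} and to phenotypic switching \cite{BB}. Leman \cite[Theorem 2.5]{L} obtained it for individuals diffusing in a bounded domain. Her theorem has three restrictions. The competition felt by an individual does not depend on its own location, two traits never coexist, and the population scale $K$ and the mutation scale $q_K$ satisfy\footnote{The two limits are interchanged by a misprint in the arXiv statement of \cite{L}.}
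\begin{equation}\label{old}
Kq_K\log K\to0,\qquad Kq_Ke^{KV}\to+\infty\quad\text{for all }V>0 .
\end{equation}

Our first aim is to replace \eqref{old} by the exact condition. This requires knowing when the population dies out. For finitely many types, the extinction time is studied in \cite{CCM16,CCM19}, and it is compared with the waiting time of mutants in \cite{BCS}. For measure-valued processes, exponential bounds on exit times are given in \cite{T,L} and, recently, by Bansaye, de la Salle and Raoul \cite{BSR}, who leave the exact rate open in their model without motion. We obtain the exact rate for the spatial model.

Our second aim is to relax the first two restrictions. The residents may then oscillate: three competing traits are enough to produce limit cycles \cite{Z}. Billiard, Mian, Smadi and T\'obi\'as \cite{BMST} recently studied the invasion of a mutant into a finite-dimensional community on a hyperbolic limit cycle. We describe the whole sequence of invasions, in space, for uniquely ergodic attractors.

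We use the model of \cite{CM07}. An individual is a pair $z=(x,u)$. Its location $x$ lies in the closure $\CX$ of a bounded convex Euclidean domain with $C^2$ boundary, and its trait $u$ lies in a compact set $\CU\subset\R^q$. The population is the measure
\[
\nu_t=\nu^K_t=\frac1K\sum_{i}\delta_{(X^i_t,U^i_t)} .
\]
An individual $z=(x,u)$ moves as a normally reflected Brownian motion with generator $m^u\Delta$. It gives birth at its own location at rate $b(z)$. With probability $q_Kp(z)$ the child is a mutant, whose trait has density $k(z,\cdot)$. The individual dies at rate $d(z)+c\cdot\nu_t(z)$, where $c\cdot\nu(z)=\int c(z,z')\nu(dz')$. The following is assumed throughout.

\begin{assumption}\label{coef}
The functions $m,b,d,p,k,c$ are continuous and non-negative, $m,b,c$ are positive, $p\le1$ and $0<q_K\le1$.
\end{assumption}

\noindent\textbf{Notation}
\begin{itemize}[noitemsep]
\item $T_K=1/(Kq_K)$ is the mutation time scale. We write $\bar b=\max b$, $\underline b=\min b$, $\underline c=\min c$. Constants $C$ do not depend on $K$, and ``w.h.p.'' means with probability tending to $1$.
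\item The birth, death and growth rates in a population $\zeta$ are the functions $a^+(\zeta)=b$, $a^-(\zeta)=d+c\cdot\zeta$ and $r(\zeta)=a^+(\zeta)-a^-(\zeta)$.
\item For finite $S\subset\CU$, $M_S$ is the set of finite measures on $\CX\times S$. The restrictions of $\zeta$ to a trait or a set of traits are $\zeta^u$, $\zeta^{S'}$, and $|\zeta|$ is the total variation norm. We set $\lfloor\zeta\rfloor=\min_{u\in S}|\zeta^u|$ and $M_S^+=\{\zeta:\lfloor\zeta\rfloor>0\}$.
\item $\|\zeta\|=\sum_u\sup\{\langle\zeta^u,f\rangle:\|f\|_\infty\le1,\ \mathrm{Lip}f\le1\}$ metrizes the weak topology of $M_S$. Closed bounded sets are compact. The closed $\gamma$-neighborhood of $A$ in $M_S$ is $A^\gamma$.
\item $P_t$ is the semigroup of the motion. It has a continuous, positive, symmetric kernel. By convexity, two motions driven by the same noise never move apart, and (see \cite{WY})
\begin{equation}\label{grad}
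|\nabla P_tf|\le P_t|\nabla f|,\qquad\|\nabla P_tf\|_\infty\le Ct^{-1/2}\|f\|_\infty .
\end{equation}
\item $\CD$ is the space of functions on $\CX\times S$ which are, for each trait, finite combinations of Neumann eigenfunctions of $\Delta$. They are $C^1$, and they are dense in $C(\CX\times S)$.
\end{itemize}

\section{Main theorems}

Without mutations, the large population limit \cite{CM07} is the solution $\xi_t=\Phi_t\xi_0$ of
\begin{equation}\label{pde}
\langle\xi_t,f\rangle=\langle\xi_0,f\rangle+\int_0^t\langle\xi_s,m\Delta f+r(\xi_s)f\rangle ds,\qquad f\in\CD .
\end{equation}
Existence and uniqueness follow from Duhamel's formula by contraction in total variation. The semiflow $\Phi$ preserves the set of traits present, and $\frac d{dt}|\xi_t|\le\bar b|\xi_t|-\underline c|\xi_t|^2$. It is jointly continuous (see Lemma~\ref{basic}).

\begin{definition}\label{attr}
A \emph{resident attractor} with traits $S$ is a compact set $A\subset M_S^+$ such that $\Phi_tA=A$ for all $t\ge0$, $A$ attracts a neighborhood in $M_S$ uniformly, and $A$ carries exactly one invariant probability measure $\pi_A$. Its \emph{basin} $\CB(A)$ is the set of $\zeta\in M_S$ such that $\Phi_t\zeta\to A$.
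\end{definition}

Asymptotically stable equilibria and periodic orbits are examples. The basin is open and its compact subsets are attracted uniformly. In particular, every compact invariant subset of $\CB(A)$ lies in $A$.

\begin{definition}\label{fit}
Let $\zeta\in M_S$ and $v\notin S$. Consider the branching diffusion of trait $v$ started from one individual at $x$, with birth and death rates $a^\pm(\Phi_t\zeta)(\cdot,v)$ at time $t$. Let $N_t=N_t^{\zeta,x}$ be its size and $\phi^v(\zeta,x)$ its survival probability. For a resident attractor $A$, set
\begin{gather*}
\Fit(v,A)=\lim_{t\to\infty}\frac1t\log\E N_t^{\zeta,x}\qquad(\zeta\in A,\ x\in\CX),\\
\lambda(A,v)=\int\pi_A(d\zeta)\int\zeta(dx,du)\,p(x,u)b(x,u)k(x,u,v)\phi^v(\zeta,x).
\end{gather*}
\end{definition}

Defining fitness as a Lyapunov exponent goes back to \cite{MNG}. Lemma~\ref{branch} shows that the limit exists, that it does not depend on $(\zeta,x)$, and that $\lambda(A,v)>0$ implies $\Fit(v,A)>0$.

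We begin with the setting of \cite{L}, where $c((x,u),(y,v))=c(u,y,v)$. Let $H^u$ be the principal Neumann eigenvalue of $L^u=m^u\Delta+(b-d)(\cdot,u)$, and $g^u>0$ its eigenfunction with integral $1$. Set $\kappa^{uv}=\int c(u,y,v)g^v(y)dy$. If $H^u>0$, the equilibrium $\bar\xi^u=(H^u/\kappa^{uu})g^u(x)dx\,\delta_u$ is a resident attractor with basin $M^+_{\{u\}}$ (Proposition~\ref{LV}). Writing $u$ for $\{\bar\xi^u\}$, we have
\[
\Fit(v,u)=H^v-\kappa^{vu}H^u/\kappa^{uu}.
\]
Under the assumptions of \cite{L}, $\lambda(u,v)$ is the jump rate found there: by \cite[Theorem 5.2]{L}, if $\Fit(v,u)>0$, then $\phi^v(\bar\xi^u,\cdot)$ is the positive Neumann solution of $m^v\Delta\phi+r(\bar\xi^u)(\cdot,v)\phi=b(\cdot,v)\phi^2$. The next assumption is weaker than Assumption 2.3 of \cite{L}, since it allows neutral mutants.

\begin{assumption}\label{iif}
The kernel $c$ does not depend on $x$. For every $u$ with $H^u>0$ and almost every $v$ with $\lambda(u,v)>0$, we have $\Fit(u,v)<0$.
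\end{assumption}

Let $(U_t)$ start from $u_0$ and jump from $u$ to $v$ at rate $\lambda(u,v)dv$. The spatial TSS is $\Lambda_t=\bar\xi^{U_t}$. Fix $x_0\in\CX$, and let $\theta_K(u)$ be the mean extinction time of the process without mutations started from $K$ individuals $(x_0,u)$. Set
\[
\rho_K(u)=\frac1{Kq_K\theta_K(u)},
\]
and let $\Lambda^K$ be the process $\Lambda$ killed, that is, sent for ever to the zero measure, at rate $\rho_K(U_t)$.

\begin{theorem}\label{main}
Suppose that Assumption~\ref{iif} holds, that $H^{u_0}>0$, and that $\nu_0^K\in M_{\{u_0\}}$ converges in probability to a non-zero deterministic measure.
\begin{enumerate}
\item If $Kq_K\log K\to0$, then for all $0<t_1<\dots<t_n$ and all bounded continuous $F_i$,
\[
\E\prod_iF_i\big(\nu^K_{t_iT_K}\big)-\E\prod_iF_i\big(\Lambda^K_{t_i}\big)\longrightarrow0 .
\]
\item Suppose that $\int\lambda(u_0,v)dv>0$. The finite-dimensional distributions of $(\nu^K_{tT_K})_{t>0}$ converge to those of $\Lambda$ if and only if
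\begin{equation}\label{new}
Kq_K\log K\to0\quad\text{and}\quad\int_0^t\rho_K(U_s)ds\to0\ \text{ in probability for all }t>0 .
\end{equation}
\end{enumerate}
\end{theorem}

Part (a) needs no lower bound on $q_K$. We now compute the order of $\theta_K$, for any kernel $c$ and any number of traits.

\begin{definition}\label{cost}
A \emph{controlled path} is a continuous map $\xi:[0,T]\to M_S$, together with a measurable vector field $\alpha(t,z)$ and measurable rates $\beta^\pm(t,z)\ge0$, such that
\begin{equation}\label{ctrl}
\langle\xi_t,f\rangle=\langle\xi_0,f\rangle+\int_0^t\langle\xi_s,m\Delta f+\alpha\cdot\nabla f+(\beta^+-\beta^-)f\rangle ds,\qquad f\in\CD .
\end{equation}
With $\ell(\beta,a)=\beta\log(\beta/a)-\beta+a$, its \emph{cost} is
\begin{equation}\label{I}
I=\int_0^T\Big\langle\xi_s,\frac{|\alpha|^2}{4m}+\sum_\pm\ell\big(\beta^\pm,a^\pm(\xi_s)\big)\Big\rangle ds .
\end{equation}
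For an equilibrium $\bar\xi\in M_S^+$, $V(\bar\xi)$ is the infimum of the costs of controlled paths, of any duration, from $\bar\xi$ to $M_S\setminus M_S^+$.
\end{definition}

The cost is the rate function of the large deviation upper bound in \cite[Section 3]{L}.

\begin{theorem}\label{ext}
Let $\{\bar\xi\}$ be a resident attractor with basin $M_S^+$. Let $\tau$ be the first time at which the process without mutations loses a trait. Let $\theta_K$ be its mean when there are initially $K$ individuals of each trait at $x_0$. Then $0<V(\bar\xi)<\infty$,
\[
\frac1K\log\theta_K\to V(\bar\xi)\qquad\text{and}\qquad\Pb_\nu(\tau>t\theta_K)\to e^{-t},
\]
uniformly for $t\ge0$ and for initial states $\nu$ in any compact subset of $M_S^+$.
\end{theorem}

Thus \eqref{old} implies \eqref{new}. More generally, suppose in Theorem~\ref{main}(a) that $K^{-1}\log(1/q_K)\to V_0$, and that $V(\Lambda_t)$ almost surely never equals $V_0$. Then the limit is the TSS killed when it first reaches a trait $u$ with $V(\bar\xi^u)<V_0$.

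We turn to general kernels and coexisting traits. Let $A$ be a resident attractor with traits $S$, and let $\Fit(v,A)>0$. An \emph{invasion orbit} is a solution $(\xi_t)_{t\in\R}$ of \eqref{pde} in $M_{S\cup\{v\}}$ such that $\xi^v\neq0$ and $\xi_t\to A$ as $t\to-\infty$. We say that the invasion is \emph{resolved} by a resident attractor $A_v$, with traits $S'\subset S\cup\{v\}$, if every invasion orbit tends to $A_v$ as $t\to+\infty$, and $\Fit(w,A_v)<0$ for every displaced trait $w\in(S\cup\{v\})\setminus S'$.

\begin{assumption}\label{res}
$\mathfrak A$ is a family of resident attractors such that, for every $A\in\mathfrak A$ and almost every $v$ with $\lambda(A,v)>0$, the invasion is resolved by some $A_v\in\mathfrak A$.
\end{assumption}

This is the counterpart of Assumption (B) of \cite{CM11}, which concerns equilibria of Lotka--Volterra systems. Since the residents may oscillate, we average over a short window. Fix $w_K\to\infty$ with $w_K=o(T_K)$, and set $\Pi^K_t=w_K^{-1}\int_0^{w_K}\delta_{\nu^K_{tT_K+s}}ds$.

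\begin{theorem}\label{gen}
Suppose that Assumption~\ref{res} and \eqref{old} hold. Let $A_0\in\mathfrak A$ have traits $S_0$, and let $\nu_0^K\in M_{S_0}$ converge in probability to a point of $\CB(A_0)$. Let $(A_t)$ jump from $A$ to $A_v$ at rate $\lambda(A,v)dv$. Then $(\Pi^K_t)_{t>0}$ converges to $(\pi_{A_t})_{t>0}$ in finite-dimensional distributions. If all attractors of $\mathfrak A$ are points, $(\nu^K_{tT_K})_{t>0}$ converges to $(A_t)_{t>0}$ in the same sense.

If all attractors of $\mathfrak A$ are as in Theorem~\ref{ext}, the second condition of \eqref{old} may be replaced by $\limsup K^{-1}\log(1/q_K)<V(\bar\xi)$ for every $\{\bar\xi\}\in\mathfrak A$.
\end{theorem}

We do not classify the long time behavior of \eqref{pde}. Invasions leading to heteroclinic cycles, or to attractors with several invariant measures, are not covered.

The division of an invasion into three phases is taken from \cite{C,L}. The exit time analysis follows the scheme of \cite{FW}, and the exponential law is deduced from a loss of memory, as in \cite{CGOV}. The main difficulty is that a weak neighborhood of $\bar\xi$ contains states which cannot be reached from $\bar\xi$ at small cost. Lemma~\ref{connect} overcomes it by joining $\bar\xi$ to paths rather than to states.

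Section~\ref{s3} proves matching upper and lower deviation bounds, and Section~\ref{s4} deduces Theorem~\ref{ext}. Section~\ref{s5} studies rare traits. Theorems~\ref{main} and~\ref{gen} are proved in Section~\ref{s6}. Section~\ref{s7} gives examples, and shows that Assumptions~\ref{iif} and~\ref{res} cannot simply be dropped.

\section{Exponential deviation estimates}\label{s3}

In Sections~\ref{s3} to~\ref{s5}, the process has no mutations unless stated otherwise. Let $\mathsf B^+$ and $\mathsf B^-$ be the space-time counting measures of births and deaths, divided by $K$. For a bounded vector field $\psi(t,z)$, let $\mathsf J_t^\psi=K^{-1}\sum_i\int_0^t\sqrt{2m}\,\psi\cdot d\mathsf W^i$, where $\mathsf W^i$ drives individual $i$ during its life. For $f\in\CD$, It\^o's formula gives
\begin{equation}\label{ito}
\langle\nu_t-\nu_0,f\rangle=\int_0^t\langle\nu_s,m\Delta f\rangle ds+\mathsf J^{\nabla f}_t+\langle\mathsf B^+-\mathsf B^-,f1_{[0,t]}\rangle .
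\end{equation}
For bounded measurable $\psi,\varphi^\pm$, the following positive local martingale is a supermartingale:
\begin{equation}\label{expm}
\exp K\Big\{\mathsf J^\psi_t+\sum_\pm\langle\mathsf B^\pm,\varphi^\pm1_{[0,t]}\rangle-\int_0^t\Big\langle\nu_s,m|\psi|^2+\sum_\pm a^\pm(\nu_s)(e^{\varphi^\pm}-1)\Big\rangle ds\Big\}.
\end{equation}

\begin{lemma}\label{basic}
With or without mutations, $\E|\nu_t|^2\le\max(|\nu_0|^2,C)$ for all $t$, and $\E|\nu_t|^2\le C$ for $t\ge1$ and all $\nu_0$. Moreover, given $M,L,T,\eta>0$, the following hold for large $K$, uniformly for $|\nu_0|\le M$.
\begin{enumerate}
\item There is $M'=M'(M,L)$ such that $\Pb(\sup_{t\le e^{LK}}|\nu_t|>M')\le e^{-LK}$.
\item There is $\delta>0$ such that $\Pb(\sup_{t\le T}\|\nu_t-\Phi_t\nu_0\|>\eta)\le e^{-\delta K}$.
\item Outside an event of probability $e^{-LK}$, the path on $[0,T]$ lies in one of finitely many measurable sets, independent of $K$, of diameter at most $\eta$ for $\sup_t\|\cdot\|$.
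\item Let $0<\eps<1$. If $|\nu_0^u|\le\eps$, the trait $u$ is lost by time $1$ with probability at least $e^{-K\omega(\eps)}$. Here $\omega$ does not depend on $M$, and $\omega(\eps)\to0$ as $\eps\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The size $n=K|\nu|$ increases at rate at most $\bar bn$ and decreases at rate at least $\underline cn^2/K$. Hence $y=\E|\nu_t|^2$ satisfies $y'\le3\bar by-\underline cy^{3/2}$, which gives the moment bounds. With $M_0=2\bar b/\underline c$, the generator applied to $2^n$ is non-positive for $n\ge M_0K$, so it never exceeds $\bar bM_0K2^{M_0K}$. Optional stopping bounds the probability in (a) by $2^{-M'K}(2^{MK}+e^{LK}\bar bM_0K2^{M_0K})$.

For (b) and (c), we may thus assume that the mass stays bounded. Let $Y^f_t$ be the difference of the two sides of \eqref{pde}, evaluated along $\nu$. Taking $(\psi,\varphi^+,\varphi^-)=\pm\vartheta(\nabla f,f,-f)$ in \eqref{expm} gives
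\begin{equation}\label{osc}
\Pb\Big(\sup_{s\le t\le s+s'}|Y^f_t-Y^f_s|>\eta'\Big)\le2e^{-K(\vartheta\eta'-s'\Gamma(\vartheta))},
\end{equation}
where $\Gamma$ is finite and $\Gamma(\vartheta)=O(\vartheta^2)$ near $0$. Consider a sequence of paths of bounded mass along which $\sup_t|Y_t^f|\to0$ for all $f$ in a basis of $\CD$. By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly, and the limit solves \eqref{pde}. By uniqueness, this proves that $\Phi$ is continuous. It also shows that the event in (b) forces $\sup_t|Y^f_t|>\eta'$ for some fixed $\eta'>0$ and one of finitely many $f$. So (b) follows from \eqref{osc} with $\vartheta$ small.

On bounded sets, $\|\cdot\|$ is uniformly approximated by a maximum over finitely many $f\in\CD$. Take $\vartheta$ large and then $s'$ small in \eqref{osc}. Outside an event of probability $e^{-2LK}$, the path oscillates by at most $\eta/4$ on each interval $[js',(j+1)s']$. Locating the states $\nu_{js'}$ in a finite net gives (c).

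For (d), the number of individuals of trait $u$ is dominated by the chain with rates $\bar bn$ and $\underline cn^2/K$ started from $N=\lceil\eps K\rceil$. The probability that this chain makes $N$ consecutive downward steps before time $1$ is at least
\[
e^{-(\bar b+\underline c)N}\frac1{N!}\prod_{j\le N}\frac{\underline cj^2}K\ge\Big(\frac N{CK}\Big)^N.\qedhere
\]
\end{proof}

For the rest of the section, fix an equilibrium $\bar\xi\in M_S^+$. Write $V=V(\bar\xi)$ and $\B_\gamma=\{\bar\xi\}^\gamma$. By the Feynman--Kac formula, $\bar\xi$ has a density bounded above and away from $0$.

We describe a controlled path by its \emph{fluxes}, the space-time measures $J=\alpha\xi$ and $B^\pm=\beta^\pm\xi$. The jump part of the cost is $\sum_\pm h(B^\pm|a^\pm(\xi)\xi)$, where
\[
h(B|\mu)=\int\ell\Big(\frac{dB}{d\mu},1\Big)d\mu=\sup_{\varphi\text{ bounded}}\big\{\langle B,\varphi\rangle-\langle\mu,e^\varphi-1\rangle\big\},
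\]
and $h=\infty$ if $B\not\ll\mu$. The function $h$ is jointly convex and homogeneous, hence subadditive, and it decreases under image measures. For $g$ bounded away from $0$ and $\infty$,
\begin{equation}\label{h}
|B|\le h(B|\mu)+2|\mu|,\qquad h(B|g\mu)=h(B|\mu)-\langle B,\log g\rangle+\langle\mu,g-1\rangle .
\end{equation}

From a state $\zeta$, the trait $u$ can be removed in unit time. Take $\xi^u_t=(1-t)P_t\zeta^u$, with $\alpha=\beta^+=0$ and $\beta^-=1/(1-t)$, and let the other traits follow their natural rates. Since $a^-(\xi_t)\ge\underline c(1-t)|\zeta^u|$, for $|\zeta|\le M'$ this costs at most
\begin{equation}\label{kill}
C(M')\,|\zeta^u|\big(1+\big|\log|\zeta^u|\big|\big).
\end{equation}
In particular $V<\infty$.

\begin{lemma}\label{connect}
For all $L,\eps>0$ there is $\gamma>0$ with the following property. If a controlled path on $[0,1]$ stays in $\B_\gamma$ and has cost $I\le L$, then $\tilde\xi_t=t\xi_t+(1-t)\bar\xi$ is a controlled path from $\bar\xi$ to $\xi_1$ with cost at most $I+\eps$. If $\xi$ has bounded controls and a density bounded above and away from $0$, so does $\tilde\xi$.
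\end{lemma}

\begin{proof}
By \eqref{h} and the Cauchy--Schwarz inequality, the total variations of $J$ and $B^\pm$ are at most $C=C(L)$. Duhamel's formula for \eqref{ctrl} on $[t-s,t]$ and \eqref{grad} give
\[
|\xi_t-\bar\xi|\le|P_s(\xi_{t-s}-\bar\xi)|+|P_s\bar\xi-\bar\xi|+\int_{t-s}^t\Big(|B^+_\sigma|+|B^-_\sigma|+\frac{C|J_\sigma|}{\sqrt{t-\sigma}}\Big)d\sigma .
\]
The first term is at most $C\gamma/\sqrt s$ by \eqref{grad}, and the second is at most $Cs$. Take $s=\gamma$ and integrate in $t$:
\begin{equation}\label{tv}
\int_0^1|\xi_t-\bar\xi|\,dt\le C\sqrt\gamma .
\end{equation}
Since $\bar\xi$ is an equilibrium, $\tilde\xi$ solves \eqref{ctrl} with fluxes $tJ$ and $B_1^\pm+B_2^\pm$, where
\[
B_1^\pm=tB^\pm+(1-t)a^\pm(\bar\xi)\bar\xi,\qquad B_2^\pm=(\xi_t-\bar\xi)_\pm .
\]
As $\tilde\xi_t\ge t\xi_t$, the cost of the drift does not increase. Let $\mu^\pm=a^\pm(\tilde\xi)\tilde\xi$. The ratios of $a^\pm(\xi_t)$, $a^\pm(\tilde\xi_t)$ and $a^\pm(\bar\xi)$ tend uniformly to $1$ as $\gamma\to0$. So convexity and \eqref{h} give $h(B_1^\pm|\mu^\pm)\le h(B^\pm|a^\pm(\xi)\xi)+o(1)$. The density of $B_2^\pm$ with respect to $\mu^\pm$ is at most $C/(t(1-t))$. Hence, for $0<\vartheta<1/2$,
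\begin{align*}
h(B_1^\pm+B_2^\pm|\mu^\pm)&\le h(B_1^\pm|(1-\vartheta)\mu^\pm)+h(B_2^\pm|\vartheta\mu^\pm)\\
&\le h(B_1^\pm|\mu^\pm)+C\vartheta+\int_0^1|\xi_t-\bar\xi|\log\frac C{\vartheta t(1-t)}\,dt .
\end{align*}
Since $|\xi_t-\bar\xi|$ is bounded, \eqref{tv} and the Cauchy--Schwarz inequality show that the integral tends to $0$ with $\gamma$. Choose $\vartheta$ and then $\gamma$. The last assertion follows from the formulas for the fluxes.
\end{proof}

\begin{proposition}\label{upper}
For every $\eps\in(0,1)$ there is $\gamma>0$ such that, for every $T\ge1$ and all large $K$, uniformly in $\nu_0$,
\[
\Pb\Big(\nu_t\in\B_\gamma\text{ for all }t\le1,\ \inf_{t\le T}\lfloor\nu_t\rfloor\le\gamma\Big)\le e^{-K(V-\eps)} .
\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{basic}(a),(c) with $L=V+1$. It suffices to bound the probability of the intersection $G$ of the above event with $\{\sup_{t\le T}|\nu_t|\le M'\}$ and with one set of paths of diameter $\eta<\gamma/2$. Note that $M'$ depends neither on $T$ nor on $\gamma\le1$. We may assume that $L_0:=-K^{-1}\log\Pb(G)\le V$.

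Pick one path in $G$, and let $t^*$ be the first time at which one of its traits, say $u$, has mass at most $\gamma$. If $\gamma$ is small, $t^*>1$. On $G$ we have $|\nu_t|\ge\gamma/2$ for $t<t^*$, and $|\nu^u_{t^*}|\le2\gamma$. Let $\Q=\Pb(\cdot|G)$, and define on $[0,t^*]$
\[
\xi_t=\E_\Q\nu_t,\qquad B^\pm=\E_\Q\mathsf B^\pm,\qquad\mu^\pm=\E_\Q[a^\pm(\nu_t)\nu_t]\,dt .
\]
Jensen's inequality applied to \eqref{expm} yields
\[
\E_\Q\mathsf J^\psi_{t^*}-\int_0^{t^*}\langle\xi_t,m|\psi|^2\rangle dt+\sum_\pm\big(\langle B^\pm,\varphi^\pm\rangle-\langle\mu^\pm,e^{\varphi^\pm}-1\rangle\big)\le L_0 .
\]
So the linear form $\psi\mapsto\E_\Q\mathsf J_{t^*}^\psi$ is continuous in $L^2(\xi_tdt)$, and it is represented by a field $\alpha$. Optimizing in $\psi$ and $\varphi^\pm$ gives
\[
\int_0^{t^*}\Big\langle\xi_t,\frac{|\alpha|^2}{4m}\Big\rangle dt+\sum_\pm h(B^\pm|\mu^\pm)\le L_0 .
\]
The expectation of \eqref{ito} under $\Q$ shows that $\xi$ is a controlled path with fluxes $\alpha\xi$ and $B^\pm$. On $G$ we have $\|\nu_t-\xi_t\|\le\eta$. Hence the density of $\mu^\pm$ with respect to $a^\pm(\xi)\xi$ tends uniformly to $1$ as $\eta\to0$. By \eqref{h}, the cost of $\xi$ is at most $L_0+\eps/4$ if $\eta=\eta(\gamma,T)$ is small.

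By convexity, $\xi_t\in\B_\gamma$ for $t\le1$. Modify the path on $[0,1]$ by Lemma~\ref{connect}, and remove the trait $u$ after $t^*$ by \eqref{kill}. For $\gamma$ small, independently of $T$, each operation adds at most $\eps/4$ to the cost. Thus $V\le L_0+3\eps/4$.
\end{proof}

\begin{proposition}\label{lower}
For every $\eps\in(0,1)$ there are $\gamma,T>0$ such that $\Pb_\nu(\tau\le T)\ge e^{-K(V+\eps)}$ for all large $K$ and all $\nu\in\B_\gamma$.
\end{proposition}

\begin{proof}
Choose a small $\eps'$ with $\omega(3\eps')<\eps/4$. Take a path from $\bar\xi$ to $M_S\setminus M_S^+$ of cost less than $V+\eps/4$. Stop it at the first time $T_0$ at which $\lfloor\xi_t\rfloor=\eps'$, and extend it by $\bar\xi$, at zero cost, to negative times.

\emph{Regularization.} For a space-time measure $\mu$, let $\mu^\eta_t=\eta^{-1}\int_{t-\eta}^tP_\eta\mu_s\,ds$ for $t\in[-1,T_0]$. The measures $\xi^\eta$, $(B^\pm)^\eta$ and $(|\alpha|\xi)^\eta$ have bounded densities, and that of $\xi^\eta$ is bounded away from $0$. For finite sums $f_t=\sum g_i(t)f_i$, with $g_i$ bounded and $f_i\in\CD$, \eqref{grad} gives
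\[
\Big|\int dt\,\frac1\eta\int_{t-\eta}^t\langle J_s,\nabla P_\eta f_t\rangle ds\Big|\le\int\langle(|\alpha|\xi)^\eta_t,|\nabla f_t|\rangle dt .
\]
By the Hahn--Banach theorem, the integral on the left equals $\int\langle J^\eta_t,\nabla f_t\rangle dt$, where $J^\eta$ is $(|\alpha|\xi)^\eta$ times a field of norm at most $1$. As $P_\eta$ commutes with $m\Delta$, $\xi^\eta$ is a controlled path with fluxes $J^\eta$ and $(B^\pm)^\eta$. Its controls are bounded.

By the Cauchy--Schwarz inequality, the cost of the drift has not increased. For the jumps, let $\mathcal K(s,z;dt,dz')$ be the sub-Markov kernel of $\mu\mapsto\mu^\eta$. Since $h$ decreases under the projection onto $(t,z')$, \eqref{h} gives
\[
h\big((B^\pm)^\eta\big|a^\pm(\xi^\eta)\xi^\eta\big)\le h(B^\pm|a^\pm(\xi)\xi)+C\int\big|a^\pm(\xi^\eta_t)(z')-a^\pm(\xi_s)(z)\big|\,d\big((B^\pm+\xi)\otimes\mathcal K\big).
\]
The last term tends to $0$ with $\eta$, by uniform continuity. On $[-1,0]$ we have $\xi^\eta_t=P_\eta\bar\xi$, so Lemma~\ref{connect} applies there. After shifting time and renaming, we have a path $\xi$ on $[0,T_1]$ with bounded controls, $\xi_0=\bar\xi$, $\lfloor\xi_t\rfloor\ge\eps'$, $\lfloor\xi_{T_1}\rfloor\le2\eps'$ and cost $I<V+\eps/2$.

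\emph{Change of measure.} Let $\nu_0^K\to\bar\xi$. Let $\Q$ be the law under which individuals evolve independently, with drift $\alpha$ and rates $\beta^\pm$. The mean $\E_\Q\nu_t$ solves the linear equation \eqref{ctrl}. So $y(t)=|\E_\Q\nu_t-\xi_t|$ satisfies
\[
y(t)\le|P_t(\nu_0^K-\bar\xi)|+C\int_0^t\big(1+(t-s)^{-1/2}\big)y(s)\,ds ,
\]
and the singular Gronwall lemma gives $y(t)\to0$ for $t>0$. The families of the initial individuals are independent and dominated by Yule processes. Hence $\langle\nu_t,f\rangle$ has variance $O(1/K)$ for bounded $f$, and $|\nu_t|$ has bounded moments. In particular $\nu_t\to\xi_t$ in probability, and $G=\{\lfloor\nu_{T_1}\rfloor\le3\eps'\}$ satisfies $\Q(G)\to1$.

By Girsanov's theorem, the relative entropy $\mathrm{Ent}(\Q|\Pb)$ is $K$ times the $\Q$-expectation of \eqref{I} with $\nu$ in place of $\xi$. The integrand is at most $C(1+|\nu_s|^2)$, because $a^-(\nu)\ge\underline c|\nu|$. Thus $K^{-1}\mathrm{Ent}(\Q|\Pb)\to I$. The entropy inequality $\log\Pb(G)\ge-(\mathrm{Ent}(\Q|\Pb)+\log2)/\Q(G)$ and Lemma~\ref{basic}(d) give
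\[
\liminf K^{-1}\log\Pb(\tau\le T_1+1)\ge-V-3\eps/4 .
\]
This holds for every sequence $\nu_0^K\to\bar\xi$, which provides the required $\gamma$.
\end{proof}

\section{Exit time from the basin of an attractor}\label{s4}

\subsection{Stability when the kernel does not depend on $x$}

In this case our deterministic assumptions concern an ordinary differential equation. The spectral idea is that of \cite{LMM}.

\begin{proposition}\label{LV}
Suppose that $c$ does not depend on $x$. Identify $n\in\R_+^S$ with $\sum_un_ug^u(x)dx\,\delta_u$.
\begin{enumerate}
\item Every solution of \eqref{pde} defined for all $t\in\R$ lies in $\R_+^S$. On this set, $\Phi$ is the flow of
\begin{equation}\label{lv}
\dot n_u=n_u\Big(H^u-\sum_v\kappa^{uv}n_v\Big).
\end{equation}
\item A set $A\subset(0,\infty)^S$ which satisfies Definition~\ref{attr} for \eqref{lv} is a resident attractor, and $\Fit(v,A)=H^v-\sum_u\kappa^{vu}\int n_u\,d\pi_A$.
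\item If $H^u>0$, $\{\bar\xi^u\}$ is a resident attractor with basin $M^+_{\{u\}}$. If moreover $\Fit(v,u)>0>\Fit(u,v)$, the invasion by $v$ is resolved by $\{\bar\xi^v\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write a non-zero component as $\zeta^u=n_u(g^u+\varrho_u)$ with $\langle\varrho_u,g^u\rangle=0$. Since $\min g^u>0$, $|\varrho_u|$ is bounded independently of $\zeta$. Along a solution, $\xi^u_t$ is a scalar multiple of $e^{tL^u}\xi^u_0$. Therefore
\[
\varrho_u(t)=e^{t(L^u-H^u)}\varrho_u(0),\qquad\dot n_u=n_u\Big(H^u-\sum_vn_v\big(\kappa^{uv}+\langle\varrho_v,c(u,\cdot,v)\rangle\big)\Big).
\]
The operator $e^{L^u}$ has a bounded kernel. By \eqref{grad} and Duhamel's formula, it maps bounded functions to Lipschitz functions. The spectral gap in $L^2$ then gives $|\varrho_u(t)|\le Ce^{-\delta t}\|\varrho_u(0)\|$ for $t\ge2$. This proves (a).

For (b), choose a compact neighborhood $\mathcal N$ of $A$ in its basin for \eqref{lv}. Choose $T$ so large that the time-$T$ map of \eqref{lv} sends $\mathcal N$ into its interior and that $\|\varrho_u(T)\|\le\|\varrho_u(0)\|/2$. For small $\eta$, $\Phi_T$ maps the compact neighborhood $\CC=\{n\in\mathcal N,\ \max_u\|\varrho_u\|\le\eta\}$ into itself. The set $\bigcap_j\Phi_{jT}\CC$ attracts $\CC$ uniformly under $\Phi_T$. It is invariant under $\Phi_T$, so it lies in $\{\varrho=0\}$, and hence in $A$. The formula for the fitness follows from $\E N_t^{\zeta,x}=e^{tL^v}1(x)\exp(-\int_0^tc\cdot\Phi_s\zeta(v)ds)$.

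With one trait, $\dot n=n(H^u-(\kappa^{uu}+o(1))n)$, which gives the basin in (c). With two traits and the stated signs, all positive solutions of \eqref{lv} tend to $(0,H^v/\kappa^{vv})$ \cite[Chapter 3]{HS}.
\end{proof}

\subsection{Exit time}

The kernel is again arbitrary. Call a resident attractor $A$ \emph{$V'$-persistent} if, for every compact $\CC_0\subset\CB(A)$, there is a compact $\CC\subset\CB(A)$ such that
\[
\inf_{\nu\in\CC_0}\Pb_\nu\big(\nu_t\in\CC\text{ for all }t\le e^{KV'}\big)\to1 .
\]
For continuous $F$, uniformly for $\zeta$ in compact subsets of $\CB(A)$,
\begin{equation}\label{erg}
\frac1T\int_0^TF(\Phi_s\zeta)ds\to\pi_A(F)\qquad(T\to\infty).
\end{equation}
Indeed, any limit point of the occupation measures is invariant and carried by $A$.

\begin{lemma}\label{meta}
Every resident attractor $A$ is $V'$-persistent for some $V'>0$. Suppose that $A$ is $V'$-persistent, that $\nu_0^K$ stays in a compact subset of $\CB(A)$, and that $t_K\to\infty$ with $t_K\le e^{KV'}$. Then, in probability, $\nu_{t_K}\to A$ and $t_K^{-1}\int_0^{t_K}F(\nu_s)ds\to\pi_A(F)$ for every continuous $F$.
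\end{lemma}

\begin{proof}
We may assume that $\CC_0$ is a neighborhood of $A$. Choose $T$ such that $\Phi_T\CC_0$ lies in the interior of $\CC_0$. Let $\CC\subset\CB(A)$ be a compact neighborhood of $\bigcup_{t\le T}\Phi_t\CC_0$. By Lemma~\ref{basic}(b), with probability at least $1-e^{-\delta K}$, a block of length $T$ started in $\CC_0$ stays in $\CC$ and ends in $\CC_0$. This gives persistence for $V'<\delta$.

For the second part, let $\CC$ be given by persistence. Choose $T$ such that $\Phi_T\CC\subset A^\eps$ and the error in \eqref{erg} is at most $\eps$ on $\CC$. A block started in $\CC$ has w.h.p.\ the same two properties with $2\eps$. Apply this to the block $[t_K-T,t_K]$, and to the expected proportion of failing blocks in $[0,t_K]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ext}]
\emph{Step 1: $\{\bar\xi\}$ is $V'$-persistent for all $V'<V$.} Take $\gamma$ from Proposition~\ref{upper} with $\eps<V-V'$, and $M'$ from Lemma~\ref{basic}(a) with $L=V+1$. Decreasing $\gamma$ and increasing $M'$, we may assume that $\CC=\{\lfloor\zeta\rfloor\ge\gamma,\ |\zeta|\le M'\}$ contains the closure of the forward orbit of $\CC_0$ in its interior. Choose an integer $T_1$ such that $\Phi_t\CC\subset\B_{\gamma/2}$ for $t\ge T_1-1$.

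Call a block $[jT_1,(j+1)T_1]$ good if the process stays in $\B_\gamma$ during its last unit of time. A block started in $\CC$ is bad with probability at most $e^{-\delta K}$. The first block is w.h.p.\ good and contained in $\CC$. Fix $n$ with $n\delta>V'$. A later exit from $\CC$ before time $e^{KV'}$ requires one of three events: the mass exceeds $M'$; there are $n$ consecutive bad blocks started in $\CC$; or the event of Proposition~\ref{upper}, with $T=nT_1+1$, occurs from some integer time. Their total probability is at most $o(1)+Ce^{KV'}(e^{-n\delta K}+e^{-K(V-\eps)})$, which tends to $0$.

\emph{Step 2: $\sup_\nu\Pb_\nu(\tau>e^{KV'})\to0$ for all $V'>V$.} Let $2\eps<V'-V$ and $\omega(\eps')<\eps$. From any state, the mass at time $1$ is at most a constant $M$ with probability at least $1/2$. If then $\lfloor\nu_1\rfloor\le\eps'$, apply Lemma~\ref{basic}(d). Otherwise the process enters the ball of Proposition~\ref{lower} in bounded time w.h.p. So there is $T$ with $\inf_\nu\Pb_\nu(\tau\le T)\ge e^{-K(V+2\eps)}$, and the claim follows from the Markov property. With Lemma~\ref{meta}, it implies $V>0$. Set $s_K=e^{KV/2}$.

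\emph{Step 3: for every $\gamma>0$,}
\begin{equation}\label{dich}
\sup_\nu\sup_{t\ge s_K}\Pb_\nu(\tau>t,\ \nu_t\notin\B_\gamma)\to0 .
\end{equation}
By the Markov property we may take $t=s_K$. Let $\omega(\eps')<V/2$. By Lemma~\ref{basic}(d), w.h.p.\ either $\tau\le s_K$, or $\lfloor\nu_j\rfloor\ge\eps'$ at some integer time $j\in[1,s_K/2]$. By the moment bound and Lemma~\ref{basic}(a), the mass stays below a large constant on $[1,s_K]$, except with arbitrarily small probability. Apply Step 1 and Lemma~\ref{meta} from the first such time $j$.

\emph{Step 4: for initial states in a compact subset of $M_S^+$, the laws of $\nu_{s_K}$ are at total variation distance $o(1)$ from each other.} Fix a small $s>0$. Partition $\CX\times S$ into finitely many cells with $\bar\xi$-null boundaries, so small that two motions started in the same cell can be coupled to agree at time $s$ with probability at least $1-s$. If $\nu,\nu'\in\B_\gamma$, their individuals can be paired within cells, except for at most $\eta K$ in each population, where $\eta\to0$ with $\gamma$.

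In each population, require that during $[0,s]$ nobody is born, the paired individuals survive and the others die. On this event the individual death rates lie in $[1/C,C]$. So, conditionally on the motions, its probability is at least $e^{-CsK}(s/C)^{\eta K}$. The two laws at time $s$ therefore have a common part of mass at least $e^{-CsK}(s/C)^{\eta K}(1-s)^{CK}$. This exceeds $e^{-KV/4}$ if $s$ and then $\gamma$ are small.

Let $\CC$ be given by Step 1 for $V'=V/2$. Run two copies independently for a fixed time, long enough to bring both from $\CC$ to $\B_\gamma$ w.h.p. Then couple them maximally over a time $s$, and repeat. Each attempt started in $\CC\times\CC$ succeeds with probability at least $e^{-KV/4}/2$. Both copies stay in $\CC$ until $s_K$ w.h.p., so they meet before $s_K$ w.h.p.

\emph{Step 5: conclusion.} Start from the state which defines $\theta_K$. The law of $\tau$ has no atom, so there is $\theta'_K$ with $\Pb(\tau>\theta_K')=e^{-1}$. By Steps 1 and 2, $K^{-1}\log\theta_K'\to V$, and hence $s_K=o(\theta_K')$. Let $G_K(t)=\Pb(\tau>t\theta_K')$. For $t>0$, Step 4 gives $\Pb_\nu(\tau>t\theta'_K)-G_K(t)\to0$ uniformly on compact subsets of $M_S^+$. With \eqref{dich} and the Markov property, this yields $G_K(t+t')-G_K(t)G_K(t')\to0$. Since $G_K(1)=e^{-1}$, we get $G_K(t)\to e^{-t}$ for rational $t$, and then uniformly by monotonicity. Using \eqref{dich} again, $\sup_\nu\Pb_\nu(\tau>2\theta_K')\le1/2$ for large $K$. So $\tau/\theta_K'$ is uniformly integrable, and $\theta_K/\theta_K'\to1$.
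\end{proof}

\section{Survival and growth of a rare trait}\label{s5}

Fix a resident attractor $A$ with traits $S$. We first study the branching diffusion of Definition~\ref{fit}.

\begin{lemma}\label{branch}
Let $v\notin S$.
\begin{enumerate}
\item $t^{-1}\log\E N_t^{\zeta,x}$ converges to a constant $\Fit(v,A)$, uniformly for $x\in\CX$ and $\zeta$ in compact subsets of $\CB(A)$.
\item The law of $N_t^{\zeta,x}$ is continuous in $(\zeta,x)$. For $\zeta\in A$ and every $n$, $\Pb(0<N_L^{\zeta,x}<n)\to0$ as the integer $L$ tends to infinity.
\item If $\Fit(v,A)\le0$, then $\phi^v(\zeta,\cdot)=0$ for $\pi_A$-almost every $\zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The mean is $\mathsf m_t(\zeta,x)=\E_x\exp\int_0^tr(\Phi_s\zeta)(X_s,v)ds$. The kernel of $P_1$ is bounded above and away from $0$, so $\max_x\mathsf m_t\le C\min_x\mathsf m_t$. Hence $\chi_t(\zeta)=\log\mathsf m_t(\zeta,x_0)$ satisfies $|\chi_t|\le Ct$ and $|\chi_{s+T}-\chi_s-\chi_T\circ\Phi_s|\le C$. Integrating over $s\in[0,t]$ gives, for $T\ge1$,
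\[
\Big|\frac{\chi_t(\zeta)}t-\frac1t\int_0^t\frac{\chi_T(\Phi_s\zeta)}Tds\Big|\le\frac CT+\frac{CT}t .
\]
Let $t\to\infty$, using \eqref{erg}, and then $T\to\infty$.

(b) Drive two copies by the same Brownian motions and Poisson measures. Corresponding individuals stay at distance at most $|x-x'|$. So their births and deaths up to time $t$ coincide with probability tending to $1$ as $(\zeta',x')\to(\zeta,x)$. For $\zeta\in A$ the death rate is bounded below, so fewer than $n$ individuals die out in unit time with a probability bounded below. Hence almost surely $0<N_L<n$ for only finitely many $L$.

(c) Conditioning on the first birth or death shows that $\phi^v(\Phi_t\zeta,x)$ is a bounded mild solution of $-\partial_t\phi=m^v\Delta\phi+(r-b\phi)\phi$. By the Feynman--Kac formula,
\[
\phi^v(\zeta,x)=\E_x\Big[\phi^v(\Phi_t\zeta,X_t)\exp\int_0^t\big(r(\Phi_s\zeta)(X_s,v)-b(X_s,v)\phi^v(\Phi_s\zeta,X_s)\big)ds\Big].
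\]
Let $\psi(\zeta)=\inf_x\phi^v(\zeta,x)$. As in (a), $\sup_x\phi^v\le C\psi$. Moreover $\psi(\zeta)\le\mathsf m_t(\zeta,x_0)\exp(-\underline b\int_0^t\psi(\Phi_s\zeta)ds)$. If $\pi_A(\psi)>0$, then by (a) and Birkhoff's theorem the right-hand side tends to $0$ almost everywhere, a contradiction.
\end{proof}

We now add a finite set $R$ of rare traits, disjoint from $S$. In \emph{case $(+)$}, $R=\{v\}$ and $\Fit(v,A)>0$. In \emph{case $(-)$}, $\Fit(w,A)<0$ for all $w\in R$, and $R$ may be empty. Fix $\gamma$ with $A^\gamma\subset\CB(A)$, and set
\[
\CR_\eps=\{\zeta\in M_{S\cup R}:\zeta^S\in A^\gamma,\ |\zeta^R|\le\eps\}.
\]

\begin{lemma}\label{block}
There are $T$ and $C$ such that the following hold for all small $\eps$.
\begin{enumerate}
\item If $\zeta\in\CR_\eps$, then $(\Phi_T\zeta)^S\in A^{\gamma/2}$. The mass $|(\Phi_T\zeta)^R|$ is at least $3|\zeta^R|$ in case $(+)$, and at most $|\zeta^R|/3$ in case $(-)$.
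\item Let $\nu_0\in\CR_\eps$ contain $n$ rare individuals. Outside an event of probability $e^{-\delta K}$, with $\delta=\delta(\eps)>0$, we have $\nu_T^S\in A^\gamma$, $|\nu_T^R|\le C\eps$, and $K|\nu_T^R|\ge\Sigma$ in case $(+)$, $K|\nu_T^R|\le\Sigma$ in case $(-)$. Here $\Sigma$ is a sum of $n$ independent non-negative variables with variances at most $C$. Their means are at least $3$ in case $(+)$ and at most $1/3$ in case $(-)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{branch}(a), choose $T$ such that $\Phi_TA^\gamma\subset A^{\gamma/3}$ and, on $A^\gamma\times\CX$, $\mathsf m_T\ge4$ in case $(+)$ and $\mathsf m_T\le1/4$ for each rare trait in case $(-)$. As $\eps\to0$, the orbits of $\zeta$ and $\zeta^S$ become uniformly close on $[0,T]$. This gives (a), by the Feynman--Kac formula.

By Lemma~\ref{basic}(b), outside an exponentially unlikely event, the process stays within $\eps$ of $\Phi_t\nu_0$ on $[0,T]$. As long as it does, the death rates of rare individuals differ from $a^-(\Phi_t\nu_0^S)$ by at most some $\eta$, which tends to $0$ with $\eps$. By thinning, the rare population lies between the branching diffusions with death rates $a^-(\Phi_t\nu_0^S)\pm\eta$. Their families are independent, have means $e^{\mp\eta T}\mathsf m_T$, and are dominated by Yule processes.
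\end{proof}

\begin{lemma}\label{orbit}
In case $(+)$, suppose that the invasion is resolved by $A_v$. For $\eps_1$ small, $\Phi_t\zeta\to A_v$ for all $\zeta\in\CR_{\eps_1}$ with $\zeta^v\neq0$.
\end{lemma}

\begin{proof}
Let $O\subset M_{S\cup\{v\}}$ be the set of states attracted by $A_v$. Apply Lemma~\ref{block}(a) to $A_v$ and the displaced traits, and call $\CR'$ the corresponding neighborhood of $A_v$. It is stable under $\Phi_T$, and the displaced traits decay geometrically in it. The $\omega$-limit set of any of its points is thus a compact invariant subset of $\CB(A_v)$, hence of $A_v$. So $\CR'\subset O$, and $O$ is open.

Fix $\eps$ as in Lemma~\ref{block} for $A$. Suppose that $\zeta_n\in\CR_\eps\setminus O$ and $0<|\zeta_n^v|\to0$. Let $j_n$ be the first $j$ with $|(\Phi_{jT}\zeta_n)^v|>\eps$. It is finite and tends to infinity. Along a subsequence, $\Phi_{j_nT+t}\zeta_n$ converges to a solution $(\xi_t)_{t\in\R}$. It satisfies $|\xi^v_0|\ge\eps$, and $\xi_{-jT}\in\CR_\eps$ with $|\xi^v_{-jT}|\le3^{1-j}\eps$ for $j\ge1$. Its limit set at $-\infty$ is a compact invariant subset of $\CB(A)$, hence of $A$. So $\xi$ is an invasion orbit, and $\xi_0\in O$. As $O$ is open, $\zeta_n\in O$ for some $n$, a contradiction.
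\end{proof}

By this lemma and \eqref{erg},
\[
\pi_{A_v}=\lim_{n\to\infty}\lim_{T\to\infty}\frac1T\int_0^Tdt\int\pi_A(d\zeta)\,\delta_{\Phi_t(\zeta+\delta_{(x_0,v)}/n)} .
\]
So $\pi_{A_v}$, like $\lambda(A,v)$, is given by a Borel function of $(\pi_A,v)$. The jump rates are bounded, because the mass is at most $\bar b/\underline c$ on any attractor. The limit process of Theorem~\ref{gen} is therefore well defined.

\section{Proof of Theorems~\ref{main} and~\ref{gen}}\label{s6}

The first proposition describes the fate of a mutant.

\begin{proposition}\label{inv}
Let $A$ be a resident attractor with traits $S$, and let $v\notin S$. Consider the process without mutations.
\begin{enumerate}
\item Suppose that $\nu^S_0\to\zeta\in A$ and that there is one mutant, at $x_K\to x$. For every $L>0$, $\nu_L^S\to\Phi_L\zeta$ in probability, and $K|\nu_L^v|\to N_L^{\zeta,x}$ in law.
\item Suppose that $\Fit(v,A)>0$ and that the invasion is resolved by $A_v$. There are $\eps$, $C$ and a compact set $\CC'\subset\CB(A_v)$ such that, from any state of $\CR_\eps$ with at least $n$ mutants, the process enters $\CC'$ before time $C\log K$ with probability at least $1-C/n-o(1)$.
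\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{basic}(b), $\nu_t\to\Phi_t\zeta$ uniformly on $[0,L]$, in probability. So the death rates of the mutants converge uniformly, and (a) follows by coupling. Part (b) has three phases.

\emph{Growth.} Observe the process at multiples of the time $T$ of Lemma~\ref{block}. From a state of $\CR_\eps$ with $n'$ mutants, Chebyshev's inequality gives $\Pb(\Sigma<2n')\le C/n'$. So, except with probability $\sum_jC/(2^jn)+o(1)$, the number of mutants doubles in each block until their mass exceeds $\eps$. This takes at most $\log_2K$ blocks. The process is then in the compact set $\CC_1=\{\zeta^S\in A^\gamma,\ \eps\le|\zeta^v|\le C\eps\}$.

\emph{Replacement.} Choose $\eps$ with $C\eps\le\eps_1$. By Lemma~\ref{orbit}, every orbit from $\CC_1$ enters the interior of the set $\CR'$ introduced in its proof. By compactness and Lemma~\ref{basic}(b), the process enters $\CR'$ in bounded time w.h.p.

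\emph{Loss of the displaced traits.} Apply Lemma~\ref{block}(b) in case $(-)$. By Chebyshev's inequality, a block started in $\CR'$ ends outside $\CR'$ with probability $O(1/K)$. So w.h.p.\ neither this nor the exceptional event of the lemma occurs during $j=\lceil2\log K\rceil$ blocks. On that event, the expected number of displaced individuals after $j$ blocks is at most $3^{-j}K$, which tends to $0$. Take for $\CC'$ the set of states of $\CR'$ without displaced traits.
\end{proof}

We treat Theorem~\ref{main}(a) and Theorem~\ref{gen} together. For the first, let $\mathfrak A=\{\{\bar\xi^u\}:H^u>0\}$, which satisfies Assumption~\ref{res} by Proposition~\ref{LV}. For the second, set $\rho_K=0$. For a function $\psi(\zeta,x)$, write
\[
\Gamma_v\psi(\zeta)=\int\zeta(dx,du)\,p(x,u)b(x,u)k(x,u,v)\psi(\zeta,x).
\]
Then $\lambda(A,v)=\pi_A(\Gamma_v\phi^v)$. Set $\mu(A,v)=\pi_A(\Gamma_v1)$ and $\mu(A)=\int\mu(A,v)dv$.

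Define a jump process $A^K$ as follows. From $A$, it is sent to the absorbing state $\{0\}$ at rate $\rho_K(A)$, and it receives a mutation $v$ at rate $\mu(A,v)dv$. This mutation leads to $A_v$ with probability $\lambda(A,v)/\mu(A,v)$, and otherwise has no effect.

Let $\hat\nu$ be the process without mutations, started in a compact subset of $\CB(A)$ with $A\in\mathfrak A$, and let $\tau_K=\tau/T_K$. For $t_K\to t>0$, $\gamma>0$ and continuous $F$ of at most linear growth,
\begin{gather}
\Pb(\tau_K>t_K)-e^{-\rho_K(A)t}\to0,\qquad\Pb(\tau_K>t_K,\ \hat\nu_{t_KT_K}\notin A^\gamma)\to0,\label{H1}\\
\sup_{t'\le t}\Big|\int_0^{t'\wedge\tau_K}\big(F(\hat\nu_{sT_K})-\pi_A(F)\big)ds\Big|\to0\quad\text{in probability.}\label{H2}
\end{gather}
In the setting of Theorem~\ref{gen}, this follows from Lemma~\ref{meta}, together with Step 1 of the proof of Theorem~\ref{ext} for the larger range of $q_K$. In the setting of Theorem~\ref{main}, the first limit is Theorem~\ref{ext}. The second is Lemma~\ref{meta} when $t_KT_K\le s_K$, and \eqref{dich} otherwise. It implies \eqref{H2}, because $A$ is a point.

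Mark each birth of $\hat\nu$ with probability $q_Kp$. Then $\nu=\hat\nu$ before the first mark, which is the first mutation time $\sigma$. The probability $e_K(s)=\Pb(\sigma>sT_K|\hat\nu)$ is the product of the factors $1-q_Kp$ over the births in $[0,sT_K]$. The sum of $q_Kp$ over these births differs from $\int_0^s\langle\hat\nu_{s'T_K},pb\rangle ds'$ by a martingale of variance $O(q_K)$. Hence, locally uniformly in $s$,
\begin{equation}\label{H3}
e_K(s)-e^{-\mu(A)(s\wedge\tau_K)}\to0\quad\text{in probability.}
\end{equation}

Consider measurable functions $G^K$ of the population and $\tilde G^K$ of the attractor, bounded by $1$. Say that they \emph{match} if $G^K(\nu^K)-\tilde G^K(A)\to0$ whenever $A\in\mathfrak A$ or $A=\{0\}$, and $\nu^K\to A$ with the same traits as $A$. The second proposition shows that this property is preserved in time.

\begin{proposition}\label{match}
Let $G^K$ and $\tilde G^K$ match. If $A\in\mathfrak A$, $\nu^K$ stays in a compact subset of $\CB(A)$, and $t_K\to t>0$, then $\E_{\nu^K}G^K(\nu_{t_KT_K})-\E_A\tilde G^K(A^K_t)\to0$.
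\end{proposition}

\begin{proof}
Let $W_j(\nu,t)$ and $\tilde W_j(A,t)$ be the two expectations restricted to the event that fewer than $j$ mutations have occurred. Both depend on $K$. By the moment bound, the mean number of mutations is at most $Ct$. So it suffices to prove the claim for $W_j-\tilde W_j$. We use induction on $j$, starting from $W_0=\tilde W_0=0$. Decomposing at the first mutation gives
\begin{multline}\label{ren}
W_{j+1}(\nu^K,t_K)=\E\big[e_K(t_K)G^K(\hat\nu_{t_KT_K})\big]\\
+\int_\CU dv\int_0^{t_K}ds\,\E\Big[e_K(s)\int\hat\nu_{sT_K}(dz)\,p(z)b(z)k(z,v)\,W_j\big(\hat\nu_{sT_K}+\tfrac1K\delta_{(x,v)},t_K-s\big)\Big].
\end{multline}
Put $\varsigma_K=\mu(A)+\rho_K(A)$. By \eqref{H1} and \eqref{H3}, the first term equals
\begin{equation}\label{t1}
e^{-\varsigma_Kt}\tilde G^K(A)+\tilde G^K(\{0\})\int_0^t\rho_K(A)e^{-\varsigma_Ks}ds+o(1).
\end{equation}

For the second term, fix $v\notin S$ outside the null set of Assumption~\ref{res}, and two integers $L,n$. Let $\phi_L(\zeta,x)=\Pb(N_L^{\zeta,x}>0)$. If $\lambda(A,v)>0$, set $\epsilon(\zeta,x)=2\Pb(0<N_L^{\zeta,x}<n)+2C/n$. If $\lambda(A,v)=0$, set $\epsilon=2\phi_L$ and $A_v=A$. These functions are continuous by Lemma~\ref{branch}(b).

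Since $\log K=o(T_K)$, w.h.p.\ no further mutation occurs within a time $L+C\log K$. Combine Proposition~\ref{inv}, the strong Markov property and the induction hypothesis. For $s<t$, $\zeta_K\to\zeta\in A$ in $M_S$ and $x_K\to x$, we obtain
\begin{multline*}
\limsup_K\Big|W_j\big(\zeta_K+\tfrac1K\delta_{(x_K,v)},t_K-s\big)\\
-\phi_L(\zeta,x)\tilde W_j(A_v,t-s)-(1-\phi_L(\zeta,x))\tilde W_j(A,t-s)\Big|\le\epsilon(\zeta,x).
\end{multline*}
By compactness and \eqref{H1}, this estimate can be inserted in \eqref{ren}.

The functions $\tilde W_j(A',\cdot)$ are equicontinuous in $K$ on compact subsets of $(0,\infty)$. Indeed, the mutation rates are bounded, and an exponential law of any rate has density at most $1/s$ at $s$. We may therefore use \eqref{H3}, then \eqref{H2} with $F=\Gamma_v1$, $\Gamma_v\phi_L$ and $\Gamma_v\epsilon$, and finally \eqref{H1}. The moment bound provides uniform integrability. Up to an error whose $\limsup$ is at most $t\pi_A(\Gamma_v\epsilon)+2t\pi_A(\Gamma_v(\phi_L-\phi^v))$, the integral in $s$ in \eqref{ren} equals
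\begin{equation}\label{t2}
\int_0^te^{-\varsigma_Ks}\Big(\lambda(A,v)\tilde W_j(A_v,t-s)+\big(\mu(A,v)-\lambda(A,v)\big)\tilde W_j(A,t-s)\Big)ds .
\end{equation}
The error vanishes when $L\to\infty$ and then $n\to\infty$, by Lemma~\ref{branch}(b) and because $\phi_L\downarrow\phi^v$. We integrate in $v$ by dominated convergence. The sum of \eqref{t1} and of the integral of \eqref{t2} is $\tilde W_{j+1}(A,t)+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a) and Theorem~\ref{gen}]
We may condition on $\nu_0^K$ and assume that $|F_i|\le1$. If the attractors are points, induction on $n$ and Proposition~\ref{match} show that $G^K(\nu)=F_1(\nu)\E_\nu\prod_{i\ge2}F_i(\nu_{(t_i-t_1)T_K})$ matches its analogue for $A^K$. One more application at time $t_1$ gives the result.

For $\Pi^K$, use $G^K(\nu)=\E_\nu\prod_{i\ge1}F_i(\Pi^K_{t_i-t_1})$. If $\nu^K\to A$, w.h.p.\ no mutation occurs in $[0,w_K]$, and $\Pi_0^K\to\pi_A$ in probability by Lemma~\ref{meta}. So the first factor can be replaced by $F_1(\pi_A)$, and the same induction applies.
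\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Suppose that $Kq_K\log K\ge\delta>0$ along a subsequence. Condition on $\nu_0^K$, whose mass we may assume bounded. The mean mass $y(s)$ of the traits other than $u_0$ satisfies $y'\le\bar by+Cq_K$. Hence
\[
y(tT_K)\le Cq_KtT_Ke^{\bar btT_K}\le CtK^{-1+\bar bt/\delta},
\]
which tends to $0$ for $t<\delta/\bar b$. But $\Pb(U_t\neq u_0)>0$, so there is no convergence to $\Lambda$.

Suppose now that $Kq_K\log K\to0$. By (a), convergence to $\Lambda$ is equivalent to the convergence of $\Lambda^K$ to $\Lambda$. Since $\Lambda$ never vanishes, this is equivalent to $\Pb(\Lambda^K_t\neq0)=\E\exp(-\int_0^t\rho_K(U_s)ds)\to1$ for all $t$.
\end{proof}

\section{Examples}\label{s7}

We first give two families for which Assumption~\ref{res} reduces to a non-degeneracy condition. Let $\mathsf a(u,v)>0$ be continuous, symmetric and strictly positive definite, for instance Gaussian.

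In the first family, competition is local: $c(z,z')=\mathsf a(u,v)\mathsf p(x,y)$, where $\mathsf p$ is the Neumann heat kernel of $\Delta$ at a fixed time, and $b,d$ do not depend on $x$. Given $S$, let $\bar n$ minimize $\frac12\sum\mathsf a(u,v)n_un_v-\sum H^un_u$ on $\R_+^S$. Then $f_u=H^u-\sum_v\mathsf a(u,v)\bar n_v$ is non-positive, and it vanishes where $\bar n_u>0$. For a solution with densities $g_u$, Volterra's Lyapunov function (compare \cite{CJR}) satisfies
\[
\frac d{dt}\sum_u\int(g_u-\bar n_u\log g_u)=-\sum_um^u\bar n_u\int|\nabla\log g_u|^2+\sum_uf_u\int g_u-\langle g-\bar n,c\cdot(g-\bar n)\rangle .
\]
This is negative unless $g=\bar n$. By LaSalle's principle and Dini's theorem, $\bar n$ attracts the compact subsets of $M_S^+$ uniformly.

In the second family, $b$ and $d$ are arbitrary and $c(z,z')=\mathsf a(u,v)\chi(y,v)$. Multiplying $n_v$ by $\int\chi(y,v)g^v(y)dy$ turns \eqref{lv} into the system with matrix $\mathsf a$, and the same Lyapunov function applies. In both families, Assumption~\ref{res} only asks that, for almost every invading mutant, no displaced trait has fitness exactly zero. Theorem~\ref{ext} applies to all the equilibria visited.

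Finally, even this non-degeneracy cannot be omitted.

\begin{proposition}
There are coefficients independent of the locations, satisfying Assumption~\ref{iif} with $\Fit(u,v)\le0$ in place of $\Fit(u,v)<0$, and a sequence $q_K$ satisfying \eqref{old}, such that $(\nu^K_{tT_K})_{t>0}$, started from a monomorphic population, does not converge in finite-dimensional distributions.
\end{proposition}

\begin{proof}
Let $\CU$ consist of three disjoint intervals, called types $1$, $2$, $3$, on which the coefficients are constant. Type $1$ mutates into type $2$, type $2$ mutates into type $3$, and type $3$ does not mutate. Take $b=1$ and $d=0$. Choose $c$ so that, in terms of the masses $n_i$, the growth rates are
\[
r_1=1-n_1-n_2-\tfrac12n_3,\qquad r_2=1-\tfrac12n_1-n_2-2n_3,\qquad r_3=1-\tfrac12n_1-\tfrac12n_2-n_3 .
\]
Then $\Fit(2,1)=\Fit(3,2)=\Fit(1,3)=1/2$, $\Fit(2,3)=-1$ and $\Fit(1,2)=0$. Start with $K$ identical individuals of type $1$. The TSS goes from $1$ to $2$ to $3$.

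\emph{A sequence for which the TSS is the limit.} When $n_3=0$, we have $\frac d{dt}(n_2/n_1)=n_2/2$, so $(0,1)$ attracts the compact subsets of $\{n_2>0\}$ uniformly. After the growth phase of type $2$, the process without mutations stays in such a set for an exponential time, as in Lemma~\ref{meta}. For each $\eps$, it brings $n_1$ below $\eps$ in bounded time w.h.p., and then loses type $1$ with probability at least $e^{-K\omega(\eps)}$. Repeating these attempts, type $1$ is lost w.h.p.\ before some deterministic time $t^*_K=e^{o(K)}$, which we may take at least $1$. Section~\ref{s6} uses the duration of an invasion only through its being $o(T_K)$. So the TSS is the limit for $T_K=Kt_K^*$.

\emph{A sequence for which it is not.} Take $T_K=(\log K)^2$, and let $Z=(n_2+n_3/2)/n_1$. The individual death rate is at most twice the total mass, so the total mass stays w.h.p.\ in some interval $[1/4,M']$ up to time $T_K$. Stop the process when this fails or when $Z\ge K^{1/4}$. Before that time, $n_1\ge K^{-1/4}/C$. Since
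\[
n_2(r_2-r_1)+\tfrac12n_3(r_3-r_1)\le\tfrac12n_1\big(n_2+\tfrac12n_3\big),
\]
the generator applied to $Z$ is at most $C+C/(Kn_1^2)+Cq_K/n_1$, which is bounded. So $Z$ reaches $K^{1/4}$ before $T_K$ with probability $O(T_KK^{-1/4})+o(1)$, and w.h.p.\ the process is not stopped.

The generator applied to $\log n_1$ is $r_1+O(K^{-3/4})$, and $|\log n_1|\le C\log K=o(T_K)$. Dynkin's formula and the moment bound give $\int_0^1\E\,r_1(\nu_{tT_K})dt\to0$. Convergence to the TSS along any subsequence would give instead the limit $\frac12\int_0^1\Pb(U_t\text{ has type }3)dt>0$.

Use the first sequence for even $K$ and the second for odd $K$.
\end{proof}

\end{document}
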